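# Formality of the little disks operad from the mean value property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the little 2-disks operad is formal over ℚ. Rotation-invariant currents form a model for its chain operad. On this model, integration of Arnold's logarithmic forms commutes strictly with operadic composition, by the mean value property of holomorphic functions. This proves formality over ℂ, and a short algebraic argument descends it to ℚ.

## 1. Introduction

Let $D$ be the little 2-disks operad. A dg operad is *formal* if a zigzag of quasi-isomorphisms of dg operads connects it to an operad with zero differential, which is then its homology. Operads are symmetric and have a unit in arity one.

**Theorem.** *The operad $C_*(D;\mathbb Q)$ of singular chains is formal over $\mathbb Q$.*

We include the operation of arity zero. Discarding arity zero throughout the zigzag gives the theorem for the convention $D(0)=\varnothing$ as well.

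### Earlier proofs

The known proofs follow four routes.

* Tamarkin [T] proved the theorem using parenthesized braids and a rational Drinfeld associator. Drinfeld [Dr] constructs associators from the Knizhnik–Zamolodchikov equation.
* Kontsevich [K], with details by Lambrechts and Volić [LV], proved formality over ℝ in every dimension. The proof uses compactified configuration spaces, graph complexes and semialgebraic fibre integration.
* Petersen [P] gave a very short deduction from Drinfeld's theorem that $GT(\mathbb Q)\to\mathbb Q^\times$ is surjective. As he points out, Drinfeld derives this from the existence of a rational associator. Related arguments with weights appear in [CH, BH].
* Beilinson suggested using holomorphic logarithmic forms directly. Vaintrob [V] and Dupont, Panzer and Pym [DPP] carried this out over ℂ. They build operads of log schemes over the moduli spaces $\overline{\mathcal M}_{0,n+1}$ and use a Betti–de Rham comparison for log schemes.

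### What is new

Like the last route, ours starts from Arnold's forms $d\log(z_a-z_b)$. The obstacle is well known. Insert a configuration with centres $w_j$ into a disk with centre $z_i$ and radius $r_i$. The form joining an inserted disk to an outside disk becomes

$$d\log(z_i+r_iw_j-z_k),$$

whereas the cooperad structure on cohomology calls for $d\log(z_i-z_k)$. Compactifications and log structures remove the discrepancy by making the inserted configuration infinitely small.

We rotate the inserted configuration instead. Rotation by $u\in S^1$ gives $d\log(z_i+ur_iw_j-z_k)$. This is holomorphic in $u$ for $|u|\le1$, and so is any product of such forms. **Its average over the circle is therefore exactly its value at $u=0$.**

To my knowledge this argument (Lemma 3) and the resulting explicit zigzag (Proposition 4) are new. They replace the associators, graph complexes, compactifications and log geometry of the earlier proofs by one application of Cauchy's formula on the original spaces of disks. Descent to ℚ follows known ideas, credited in §5, and is proved there in full.

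### Results used

Besides elementary operations on currents, we use three standard results. None concerns the composition of little disks.

**(dR)** (de Rham [dR, Ch. IV].) On an open subset of Euclidean space, the complex of smooth singular chains maps quasi-isomorphically to singular chains and, by integration, to compactly supported currents. Integration identifies de Rham cohomology with the dual of homology.

**(Ar)** (Arnold [A].) For a finite set $I$, let $B(I)$ be the graded commutative ℂ-algebra generated by elements $\omega_{ab}=\omega_{ba}$ of degree one, for $a\ne b$ in $I$, subject to

$$\omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}=0\qquad(a,b,c\text{ distinct}).$$

Give it the zero differential. Then $\omega_{ab}\mapsto d\log(z_a-z_b)$ defines a quasi-isomorphism to the algebra of complex-valued forms on the configuration space $\mathrm{Conf}_I(\mathbb C)$.

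**(Hi)** (Hinich [H].) Over a field of characteristic zero, operads in unbounded complexes form a model category. Its weak equivalences are the quasi-isomorphisms and its fibrations are the surjections. We use this only in §5.

## 2. Little disks and currents

For a finite set $I$, the space $D(I)\subset(\mathbb C\times\mathbb R)^I$ consists of the families $(z_a,r_a)_{a\in I}$ with

$$r_a>0,\qquad |z_a|+r_a\le1,\qquad |z_a-z_b|\ge r_a+r_b\quad(a\ne b).$$

For $i\in I$, put $I\circ_iJ=(I\setminus\{i\})\sqcup J$. The composite of $x=(z,r)\in D(I)$ and $y=(w,s)\in D(J)$ is the configuration $x\circ_iy$ with disks

$$(z_k,r_k)\quad(k\in I\setminus\{i\}),\qquad\qquad(z_i+r_iw_j,\ r_is_j)\quad(j\in J).$$

The unit is the disk $(0,1)$. The circle acts on $D$ by operad automorphisms $R_u(z,r)=(uz,r)$.

Let $D^\circ(I)$ be the open set where all the inequalities are strict. The homotopy

$$h_t(z,r)=(z,tr),\qquad \tfrac12\le t\le1,$$

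preserves both $D(I)$ and $D^\circ(I)$, and $h_{1/2}$ maps $D(I)$ into $D^\circ(I)$. The projection from $D^\circ(I)$ to the configuration space of the open unit disk has convex fibres and a continuous section. Hence the inclusions

$$D^\circ(I)\subset D(I)\subset U(I):=\mathrm{Conf}_I(\mathbb C)\times\mathbb R_{>0}^I$$

are homotopy equivalences.

Let $\mathcal C(I)$ be the complex of complex-valued currents on $(\mathbb C\times\mathbb R)^I$ whose support is a compact subset of $D(I)$. It is graded by dimension, and $\langle\partial T,\alpha\rangle=\langle T,d\alpha\rangle$. Such a current can be evaluated on any smooth form defined near $D(I)$. Composition of disks is a polynomial map, so

$$S\circ_iT=(\circ_i)_*(S\times T)$$

makes $\mathcal C$ a dg operad. Our sign convention is $\langle S\times T,\mathrm{pr}_1^*\alpha\wedge\mathrm{pr}_2^*\beta\rangle=\langle S,\alpha\rangle\langle T,\beta\rangle$. Currents are used similarly, for operads of compact Kähler manifolds, in [GNPR].

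Let $C_*^{\rm sm}(D;\mathbb C)$ be the suboperad of $C_*(D;\mathbb C)$ spanned by the simplices that are smooth as maps to the ambient Euclidean space.

**Lemma 1.** *Inclusion and integration are quasi-isomorphisms of dg operads*

$$C_*(D;\mathbb C)\longleftarrow C_*^{\rm sm}(D;\mathbb C)\longrightarrow\mathcal C .$$

*Proof.* Composition of singular chains is defined by the shuffle product. Write $\Delta^p=\{1\ge t_1\ge\dots\ge t_p\ge0\}$. The shuffle maps $\Delta^{p+q}\to\Delta^p\times\Delta^q$ are then coordinate permutations. Their images tile the product, and their Jacobians are the shuffle signs. So integration takes the shuffle product to the product of currents, and both maps are operad morphisms.

The homotopy $h$ induces a chain homotopy on each of the three complexes. On currents it is $T\mapsto h_*([\frac12,1]\times T)$. Thus each complex is homotopy equivalent, by inclusion, to its analogue on the open set $D^\circ(I)$. There (dR) applies. ∎

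## 3. A cooperad of forms

We adjoin the logarithms of the radii to Arnold's algebra. Define the commutative dg algebra

$$A(I)=B(I)\otimes\mathbb C[\ell_a,d\ell_a:a\in I],\qquad\deg\ell_a=0 .$$

Its elements determine forms on $U(I)$ by $\omega_{ab}\mapsto d\log(z_a-z_b)$ and $\ell_a\mapsto\log r_a$. All these forms are invariant under the rotations $R_u$.

By the polynomial Poincaré lemma, the map $A(I)\to B(I)$ that kills every $\ell_a$ and $d\ell_a$ is a quasi-isomorphism. Together with (Ar), this shows that $A(I)$ computes the de Rham cohomology of $U(I)$.

Define dg algebra maps $\Delta_i:A(I\circ_iJ)\to A(I)\otimes A(J)$ as follows, for $j,j'\in J$ and $k,k'\in I\setminus\{i\}$:

$$
\begin{aligned}
\ell_k&\mapsto\ell_k\otimes1, &\qquad \ell_j&\mapsto\ell_i\otimes1+1\otimes\ell_j,\\
\omega_{kk'}&\mapsto\omega_{kk'}\otimes1, & \omega_{jj'}&\mapsto d\ell_i\otimes1+1\otimes\omega_{jj'},\\
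\omega_{jk}&\mapsto\omega_{ik}\otimes1 .
\end{aligned}\tag{1}
$$

On the $\omega_{ab}$ and $d\ell_a$, these are the familiar formulas for the cohomology of framed little disks, dual to the Batalin–Vilkovisky operad [G].

Give the graded dual $A(I)^\vee$ the differential $\partial\varphi=\varphi\circ d$. Put $\varphi\circ_i\psi=(\varphi\otimes\psi)\Delta_i$, where $(\varphi\otimes\psi)(\alpha\otimes\beta)=\varphi(\alpha)\psi(\beta)$ as for currents.

**Lemma 2.** *The maps $\Delta_i$ are well defined and make $A^\vee$ a dg operad. The subspace $B^\vee\subset A^\vee$, dual to the quotient $A\to B$, is a suboperad with zero differential, and its inclusion is a quasi-isomorphism.*

*Proof.* The left side of Arnold's relation equals $(\omega_{ab}-\omega_{bc})(\omega_{bc}-\omega_{ca})$. There are three cases.

* If at most one of $a,b,c$ lies in $J$, it maps to a relation in $A(I)$.
* If exactly two do, two of the three generators have the same image, and it maps to zero.
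* If all three do, the terms $d\ell_i$ cancel in the differences, and it maps to a relation in $A(J)$.

So $\Delta_i$ is well defined. It commutes with relabelling. The counit in arity one is $\ell\mapsto0$, $d\ell\mapsto0$.

For coassociativity, write $\omega_{aa}=d\ell_a$. Then (1) says that each generator $g$ maps to $p(g)\otimes1+1\otimes g|_J$. Here $p$ replaces every label in $J$ by $i$, and $g|_J$ is $g$ if all its labels lie in $J$ and is zero otherwise.

For a nested composite $I\circ_iJ\circ_jK$, both orders of cocomposition send $g$ to the sum of three terms: its collapse onto $I$, the collapse of $g|_{J\circ_jK}$ onto $J$, and $g|_K$. If $J$ and $K$ are inserted at different elements of $I$, both orders give the sum of its collapse onto $I$, $g|_J$ and $g|_K$. Thus $A$ is a dg cooperad and $A^\vee$ is a dg operad.

Finally, (1) descends modulo the $\ell_a$ and $d\ell_a$. So the quasi-isomorphism $A\to B$ is a map of cooperads, and dualizing gives the last assertion. ∎

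## 4. Formality over ℂ

Evaluation of currents on forms gives chain maps

$$\pi:\mathcal C(I)\to A(I)^\vee,\qquad\pi(T)(\alpha)=\langle T,\alpha\rangle .$$

By Lemma 1, $\mathcal C(I)$ computes the finite-dimensional homology of $U(I)$. Since $A(I)$ computes its de Rham cohomology, $\pi$ is a quasi-isomorphism by (dR). It commutes with relabelling, and it preserves the unit because $\log1=0$.

The map $\pi$ does not preserve all compositions. The following lemma is the main step.

**Lemma 3.** *Let $S\in\mathcal C(I)$ and $T\in\mathcal C(J)$. If $T$ is rotation invariant, then*

$$\pi(S\circ_iT)=\pi(S)\circ_i\pi(T).$$

*Proof.* Let $V\subset U(I)\times U(J)$ be the open set on which

$$r_i|w_j|<|z_i-z_k|\qquad\text{for all }j\in J,\ k\in I\setminus\{i\}.$$

It contains $D(I)\times D(J)$, where $|w_j|<1$ and $r_i<|z_i-z_k|$.

For a fixed $u\in S^1$, define $\gamma_u:V\to U(I\circ_iJ)$ by $\gamma_u(x,y)=x\circ_iR_uy$. Let $\alpha\in A(I\circ_iJ)$. Since $(R_u)_*T=T$,

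$$\langle S\circ_iT,\alpha\rangle=\langle S\times T,\gamma_u^*\alpha\rangle\qquad\text{for every }u\in S^1.\tag{2}$$

The pullbacks of the generators are as follows. Here $u$ is a constant, so there is no term in $du$.

$$
\begin{aligned}
\gamma_u^*\ell_k&=\log r_k,\\
\gamma_u^*\ell_j&=\log r_i+\log s_j,\\
\gamma_u^*\omega_{kk'}&=d\log(z_k-z_{k'}),\\
\gamma_u^*\omega_{jj'}&=d\log r_i+d\log(w_j-w_{j'}),\\
\gamma_u^*\omega_{jk}&=\frac{d(z_i-z_k)+u\,d(r_iw_j)}{z_i-z_k+u\,r_iw_j}.
\end{aligned}
$$

Only the last expression depends on $u$. By the definition of $V$, its denominator does not vanish for $|u|\le1$. At $u=0$, the five expressions are exactly those in (1).

Now $\alpha$ is a polynomial in the $\omega_{ab}$, $\ell_a$ and $d\ell_a$. So at each point of $V$, the coefficients of $\gamma_u^*\alpha$ are rational functions of $u$ without poles in the closed unit disk, and their values at $0$ are the coefficients of $\Delta_i\alpha$. The mean value property gives

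$$\frac1{2\pi}\int_0^{2\pi}\gamma_{\exp(\sqrt{-1}\,t)}^*\alpha\;dt=\Delta_i\alpha\qquad\text{as forms on }V .$$

The integrand is jointly smooth in $t$ and the point of $V$, so the integral commutes with the compactly supported current $S\times T$. Averaging (2) therefore gives

$$\langle S\circ_iT,\alpha\rangle=\langle S\times T,\Delta_i\alpha\rangle=\big(\pi(S)\circ_i\pi(T)\big)(\alpha).\qquad∎$$

Let $\mathcal C^{\rm rot}\subset\mathcal C$ consist of the rotation-invariant currents. It is a dg suboperad, because the $R_u$ are operad automorphisms.

**Proposition 4.** *All the maps*

$$C_*(D;\mathbb C)\longleftarrow C_*^{\rm sm}(D;\mathbb C)\longrightarrow\mathcal C\longleftarrow\mathcal C^{\rm rot}\xrightarrow{\ \pi\ }A^\vee\longleftarrow B^\vee$$

*are quasi-isomorphisms of dg operads. In particular, $C_*(D;\mathbb C)$ is formal.*

*Proof.* By Lemmas 1–3, it remains to show that the inclusion $\iota:\mathcal C^{\rm rot}\to\mathcal C$ is a quasi-isomorphism. Averaging over the circle gives a chain map $\rho:\mathcal C(I)\to\mathcal C^{\rm rot}(I)$ with $\rho\iota=\mathrm{id}$. The forms in $A(I)$ are rotation invariant, so $\pi\iota\rho=\pi$. Since $\pi$ is a quasi-isomorphism on $\mathcal C(I)$, the map $\iota\rho$ induces the identity on homology. ∎

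## 5. From ℂ to ℚ

The remaining step is a general fact about operads. Guillén Santos, Navarro, Pascual and Roig [GNPR] proved it for reduced operads with homology of finite type. The direct proof below needs no finiteness and allows arity zero. Detecting formality by a linear condition goes back to Kaledin [Ka]; see [MR, E] for operadic versions. The final truncation is the usual "purity implies formality" argument, as in [GNPR, CH].

**Proposition 5.** *Let $P$ be a dg operad over $\mathbb Q$ with homology in nonnegative degrees. If $P\otimes\mathbb C$ is formal over $\mathbb C$, then $P$ is formal over $\mathbb Q$.*

*Proof.* Choose a cofibrant replacement $M\to P$ using (Hi). Write $|x|$ for homological degree.

*Step 1: there is a derivation $E$ of $M$, of degree zero and commuting with $\partial$, that acts on $H_m(M)$ as multiplication by $m$.*

The operad $M_{\mathbb C}=M\otimes\mathbb C$ is cofibrant, because restriction of scalars preserves surjective quasi-isomorphisms. It is formal, and every operad is fibrant. Hence there is a quasi-isomorphism $f:M_{\mathbb C}\to G$, where $G$ has zero differential. Such a map is surjective, so $K=\ker f$ is an acyclic ideal. It contains all boundaries.

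Let $\varepsilon$ be a variable of degree zero with $\varepsilon^2=0$. The formula $x\mapsto x+\varepsilon|x|x$ defines a morphism of dg operads

$$M_{\mathbb C}\to M_{\mathbb C}[\varepsilon]/\varepsilon K .$$

Indeed, it preserves composition because degrees add, and it commutes with $\partial$ because $\partial x\in K$. By cofibrancy it lifts to a morphism $x\mapsto x+\varepsilon E'x$ into $M_{\mathbb C}[\varepsilon]$. Then $E'$ is a derivation commuting with $\partial$. If $x$ is a cycle, $E'x-|x|x$ is a cycle in $K$, hence a boundary.

Choose a ℚ-linear map $\lambda:\mathbb C\to\mathbb Q$ with $\lambda(1)=1$. The map $1\otimes\lambda:M_{\mathbb C}\to M$ is an equivariant chain map. It fixes $M$ and commutes with composition, on either side, with elements of $M$. So $E=(1\otimes\lambda)E'|_M$ has the required properties.

*Step 2: a model with an additional grading.*

Let $\mathbb Q[q,t,\theta]$ be the free graded commutative algebra with $|q|=|t|=0$ and $|\theta|=-1$. On the operad $N=\mathbb Q[q,t,\theta]\otimes M$, put

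$$L=\frac{\partial}{\partial t}-q\frac{\partial}{\partial q}+E,\qquad\delta=\partial+\theta L .$$

The operator $L$ is a derivation commuting with $\partial$ and $\theta$. Also $\theta^2=0$, and $\theta$ anticommutes with $\partial$. So $(N,\delta)$ is a dg operad. Setting $q=1$, $t=0$ and $\theta=0$ gives a morphism of dg operads $e:N\to M$.

Write $N=\bigoplus_{n\ge0}N^n$ according to the power of $q$. Up to a shift, $N^n$ is the mapping cone of the endomorphism $\partial/\partial t+E-n$ of $M[t]$. On $H_m(M)[t]$ this endomorphism is

$$\frac{\partial}{\partial t}+(m-n).$$

For $m\ne n$ it is bijective, since $\partial/\partial t$ is locally nilpotent. For $m=n$ it is surjective, with kernel the constant polynomials. By the long exact sequence, $H_*(N^n)$ is concentrated in degree $n$, where $e$ identifies it with $H_n(M)$. Thus $e$ is a quasi-isomorphism.

*Step 3: truncation.*

Let $Z^n\subset N^n$ be the subcomplex spanned by the cycles of degree $n$ and all elements of degree greater than $n$. Composition adds both degrees and exponents of $q$, so $Z=\bigoplus_nZ^n$ is a suboperad of $N$. By Step 2, its inclusion is a quasi-isomorphism.

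Define $Z\to H_*(M)$ on $Z^n$ by $x\mapsto[e(x)]$ in degree $n$, and by zero in higher degrees. This map kills boundaries. It preserves composition, because the parts of the $Z^n$ of degree greater than $n$ span an ideal of the graded operad $Z$. By Step 2 it is a quasi-isomorphism. We obtain

$$P\xleftarrow{\ \sim\ }Z\xrightarrow{\ \sim\ }H_*(M)\cong H_*(P).\qquad∎$$

**Proof of the Theorem.** Apply Proposition 5 to $P=C_*(D;\mathbb Q)$. Its hypothesis holds by Proposition 4. ∎

## 6. Remarks

**Framed disks.** The same proof recovers formality of the framed little 2-disks operad, due to Ševera [S] and to Giansiracusa and Salvatore [GS]. Allow $r_a\in\mathbb C^\times$, put $|r_a|$ in the inequalities, and keep the formulas for $\circ_i$ and $R_u$. Replace $A(I)$ by its subalgebra generated by the $\omega_{ab}$ and the $d\ell_a=dr_a/r_a$. This subalgebra is stable under (1), has zero differential, and computes the cohomology of $\mathrm{Conf}_I(\mathbb C)\times(\mathbb C^\times)^I$. Lemma 3 is unchanged, and the last arrow of Proposition 4 is no longer needed.

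**Scope.** As in [P], the theorem concerns the dg operad of chains in dimension two. We make no claim about compatibility with the diagonal coproduct or about disks of higher dimension.
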